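\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CWS}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:range}}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}

\begin{document}

\title[Invariant hyperbolic curves of any degree]{Invariant hyperbolic curves of any degree:\\
determinantal representations by\\ orthogonal projection}
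\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simon and Vinzant proved that a hyperbolic plane curve with cyclic or dihedral symmetry of rotation order $n$ is represented by a block cyclic weighted shift matrix, provided that $n$ divides its degree. We give a short, self-contained proof that works in every degree. The matrix comes from one orthogonal projection followed by the Gram--Schmidt process, and it inherits the symmetries of the curve because no choices are made. As a consequence, we prove two conjectures of Simon and Vinzant on numerical ranges.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about determinantal representations that exhibit both the hyperbolicity and the symmetry of a real plane curve. A form $f\in\R[t,x,y]_d$ with $f(1,0,0)=1$ is \emph{hyperbolic} with respect to $(1,0,0)$ if $f(t,a,b)\in\R[t]$ has only real roots for all $a,b\in\R$. Each matrix $A\in\C^{d\times d}$ gives such a form, namely
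\[
F_A(t,x,y)=\det\bigl(tI+x(A+A^*)/2+y(A-A^*)/2i\bigr).
\]

Conversely, every hyperbolic form equals some $F_A$. Helton and Vinnikov \cite{HV} proved this with a real symmetric pencil, and Hanselka \cite{Hanselka} later found an algebraic proof. Hermitian pencils are easier to obtain. Plaumann and Vinzant \cite{PV} build them by adapting a method of Dixon. Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite[Section~4]{GKVW} derive them from the spectral factorization theorem for matrix polynomials.

Now fix $n\geq1$ and put $\omega=e^{2\pi i/n}$. Let $C_n$ be the group generated by the rotation of the $(x,y)$-plane through $2\pi/n$, and let $D_{2n}$ be generated by $C_n$ and the reflection $y\mapsto-y$. Both groups fix $t$. For $\Gamma=C_n$ or $D_{2n}$, write $\HH_d^\Gamma$ for the set of $\Gamma$-invariant hyperbolic forms of degree $d$ with $f(1,0,0)=1$. For $\F=\R$ or $\C$, the \emph{block cyclic weighted shift matrices} of order $n$ are the elements of
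\[
\CWS_\F(n,d)=\bigl\{A\in\F^{d\times d}\ :\ A_{jk}=0\text{ unless }k-j\equiv1\bmod n\bigr\}.
\]

Chien and Nakazato \cite{CN13,CN15} observed that $F_A$ is invariant for $A\in\CWS_\F(n,n)$ and asked for a converse. Lentzos and Pasley \cite{LP} supplied it for $d=n$. The main theorem of Simon and Vinzant \cite[Theorem~6.1]{SV} covers all $d$ divisible by $n$. We prove that theorem without the restriction on $d$.

\begin{thmA}
Let $n,d\geq1$ and $f\in\HH_d^\Gamma$.
\begin{itemize}
\item[(a)] If $\Gamma=C_n$, then $f=F_A$ for some $A\in\CWS_\C(n,d)$.
\item[(b)] If $\Gamma=D_{2n}$, then $f=F_A$ for some $A\in\CWS_\R(n,d)$.
\end{itemize}
\end{thmA}

The proof in \cite{SV} intersects a smooth curve with a generic interlacer and sorts the intersection points into orbits. It then counts dimensions according to the parity of $n$, and applies Max Noether's theorem and the results of \cite{PV}. The general case is reached by a limit, using three genericity statements and an invariant form of Nuij's theorem. None of these steps occurs below, and neither does spectral factorization. We need only orthogonal projection in $L^2$ and textbook facts about roots and factors of polynomials. Singular curves need no special treatment, and the case $n=1$ reproves the Hermitian form of the Helton--Vinnikov theorem.

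The method has its source in operator theory. Agler and McCarthy \cite{AM} obtained determinantal equations for distinguished varieties in the bidisc from the closure of the polynomials in an $L^2$ space on the boundary of the variety. The work closest to ours in method is that of Pal and Shalit \cite[Theorem~3.5]{PS}, who carried this idea to the symmetrized bidisc and obtained equations $\det(A+zA^*-wI)=0$. Their theorem describes a zero set and does not address the size or the symmetries of $A$. Our Lemma~\ref{lem:recurrence} is the calculation behind the model of Agler and Young \cite{AY} that they use, and our space $V$ is a wandering subspace in the sense of Halmos \cite{Halmos}. Our inner product is an average of Hermite's form, which was applied to determinantal representations in \cite{NPT,GKVW}.

We add two observations to these ideas. First, with this inner product the constant function $1$ lies in $V$. This produces eigenvectors that never vanish, so that counting eigenvalues finishes the proof, with no need for the bounded point evaluations of \cite{AM,PS}. Second, the whole construction commutes with the symmetries of $f$.

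The interest in these representations comes from the \emph{numerical range} $\W(B)=\{v^*Bv: v\in\C^d,\ \|v\|=1\}$. Our second result is \cite[Conjecture~7.3]{SV}. It was proved there with matrices of size $n\lceil d/n\rceil$ in place of $d$.

\begin{thmB}
Let $B\in\C^{d\times d}$ satisfy $\omega\W(B)=\W(B)$. Then $\W(B)=\W(A)$ for some $A\in\CWS_\C(n,d)$. If $\W(B)$ is also closed under conjugation, then $A$ can be chosen real.
\end{thmB}

Section~\ref{sec:roots} records three facts about the roots of a hyperbolic form. Section~\ref{sec:construction} constructs $A$ when $f$ is square-free, Section~\ref{sec:invariance} checks its symmetries, and Section~\ref{sec:degenerate} handles repeated factors. Numerical ranges are treated in Section~\ref{sec:range}, and we close with a question in Section~\ref{sec:questions}.

\section{Hyperbolic polynomials and their roots}\label{sec:roots}

Fix a hyperbolic form $f$ of degree $d\geq 1$ with $f(1,0,0)=1$, and write
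\[
f(t,-2\cos\theta,-2\sin\theta)=\prod_{\ell=1}^d\bigl(t-\lambda_\ell(\theta)\bigr),
\qquad \lambda_1(\theta)\leq\dots\leq\lambda_d(\theta).
\]
The functions $\lambda_\ell$ are real, continuous and $2\pi$-periodic. Since
\begin{equation}\label{eq:FA}
F_A(t,-2\cos\theta,-2\sin\theta)=\det\bigl(tI-e^{-i\theta}A-e^{i\theta}A^*\bigr),
\end{equation}
our task is to make them the eigenvalues of $e^{-i\theta}A+e^{i\theta}A^*$.

Give $X=(\R/2\pi\Z)\times\{1,\dots,d\}$ the uniform probability measure, so that $L^2(X)$ has the inner product
\[
\ip{g}{h}=\frac1{2\pi d}\int_0^{2\pi}\sum_{\ell=1}^d g(\theta,\ell)\,\overline{h(\theta,\ell)}\,d\theta .
\]
Define two bounded functions on $X$ by
\[
z(\theta,\ell)=e^{2i\theta}\qquad\text{and}\qquad w(\theta,\ell)=e^{i\theta}\lambda_\ell(\theta),
\]
and let $\C[w,z]\subset L^2(X)$ be the unital algebra that they generate.

\begin{lem}\label{lem:roots}
The functions $w$ and $z$ have the following properties.
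\begin{itemize}
\item[(a)] $|z|=1$ and $z\overline w=w$.
\item[(b)] Every element of $\C[w,z]$ has the form $\sum_{j=0}^{d-1}c_j(z)w^j$ for some polynomials $c_j$.
\item[(c)] $\ip{zh}{1}=0$ for every $h\in\C[w,z]$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because the $\lambda_\ell$ are real. The polynomial $p(s,u)=f\bigl(s,-(u+1),i(u-1)\bigr)$ is monic of degree $d$ in $s$, and by homogeneity
\[
p(s,e^{2i\theta})=e^{id\theta}f(e^{-i\theta}s,-2\cos\theta,-2\sin\theta)=\prod_{\ell=1}^d\bigl(s-w(\theta,\ell)\bigr).
\]
Thus $p(w,z)=0$, and division by $p$ gives (b). By Newton's identities, each power sum $\sum_\ell w(\theta,\ell)^j$ is a polynomial in the coefficients of $p(s,e^{2i\theta})$, hence in $e^{2i\theta}$. So $\sum_\ell (zh)(\theta,\ell)$ is a polynomial in $e^{2i\theta}$ without constant term, and its integral is zero.
\end{proof}

\section{A construction for square-free forms}\label{sec:construction}

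Let $M$ be the closure of $\C[w,z]$ in $L^2(X)$. Multiplication by $z$ is an isometry, so $zM$ is the closure of $z\,\C[w,z]$. Multiplication by $w$ is bounded, so it maps $M$ into $M$ and $zM$ into $zM$.

\begin{construction}\label{con:main}
Input: a hyperbolic form $f$ of degree $d$. Output: a matrix $A$.
\begin{enumerate}
\item Let $V$ be the orthogonal complement of $zM$ in $M$, and let $P:M\to V$ be the orthogonal projection.
\item Apply the Gram--Schmidt process to $P(1),P(w),\dots,P(w^{d-1})$, skipping any vector that lies in the span of the earlier ones. Call the result $e_1,\dots,e_m$.
\item Output the $m\times m$ matrix $A$ with entries $A_{jk}=\ip{we_j}{e_k}$.
\end{enumerate}
\end{construction}

\begin{lem}\label{lem:basis}
The functions $e_1,\dots,e_m$ form an orthonormal basis of $V$, and $e_1=1$.
\end{lem}

\begin{proof}
The projection $P$ sends $\sum_jc_j(z)w^j$ to $\sum_jc_j(0)P(w^j)$. By Lemma~\ref{lem:roots}(b), the span of $P(1),\dots,P(w^{d-1})$ is therefore dense in $V$. Being finite-dimensional, it equals $V$. By Lemma~\ref{lem:roots}(c), the unit vector $1$ is orthogonal to $zM$, so $e_1=P(1)=1$.
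\end{proof}

\begin{lem}\label{lem:recurrence}
The column vector $\mathbf e=(e_1,\dots,e_m)^T$ satisfies $w\,\mathbf e=(A+zA^*)\,\mathbf e$ almost everywhere on $X$.
\end{lem}

\begin{proof}
Fix $j$. Since $we_j\in M=V\oplus zM$, we have $we_j=\sum_kA_{jk}e_k+zh$ for some $h\in M$. For every $g\in M$, Lemma~\ref{lem:roots}(a) and the orthogonality of $V$ and $zM$ give
\[
\ip hg=\ip{zh}{zg}=\ip{we_j}{zg}=\ip{e_j}{z\overline w g}=\ip{e_j}{wg}.
\]
If $g\in zM$, then $wg\in zM$ and the right side is zero. Hence $h\in V$. Taking $g=e_k$ gives $\ip h{e_k}=\overline{A_{kj}}$, so $h=\sum_k(A^*)_{jk}e_k$.
\end{proof}

\begin{thm}\label{thm:squarefree}
If $f$ is square-free, then $m=d$ and $f=F_A$.
\end{thm}

\begin{proof}
Divide the identity of Lemma~\ref{lem:recurrence} by $e^{i\theta}$. For almost every $\theta$ and all $\ell$, we get
\[
\bigl(e^{-i\theta}A+e^{i\theta}A^*\bigr)\,\mathbf e(\theta,\ell)=\lambda_\ell(\theta)\,\mathbf e(\theta,\ell).
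\]
The first entry of $\mathbf e(\theta,\ell)$ is $1$, so each $\lambda_\ell(\theta)$ is an eigenvalue of this $m\times m$ matrix.

Since $f$ is square-free and monic in $t$, its discriminant with respect to $t$ is a nonzero form in $x,y$. So $\lambda_1(\theta),\dots,\lambda_d(\theta)$ are distinct for all but finitely many $\theta$ modulo $2\pi$. As $m\leq d$, it follows that $m=d$ and that the characteristic polynomial \eqref{eq:FA} equals $\prod_\ell(t-\lambda_\ell(\theta))$ for almost every $\theta$. By continuity and homogeneity, $F_A=f$.
\end{proof}

\section{Cyclic and dihedral invariance}\label{sec:invariance}

In this section $f$ is square-free, so no vector is skipped in Step~2 of Construction~\ref{con:main}.

\begin{prop}\label{prop:cyclic}
If $f$ is invariant under $C_n$, then $A\in\CWS_\C(n,d)$.
\end{prop}

\begin{proof}
Invariance gives $\lambda_\ell(\theta+2\pi/n)=\lambda_\ell(\theta)$. The operator $(Rh)(\theta,\ell)=h(\theta+2\pi/n,\ell)$ is unitary, respects products, and satisfies $Rw=\omega w$ and $Rz=\omega^2z$. It therefore maps each of $M$ and $zM$ onto itself and commutes with $P$. So $P(w^{j-1})$ is an eigenvector of $R$ with eigenvalue $\omega^{j-1}$.

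Distinct eigenspaces of $R$ are orthogonal, so the Gram--Schmidt process keeps each vector in its eigenspace. Thus $Re_k=\omega^{k-1}e_k$ and $R(we_j)=\omega^j\,we_j$. It follows that $\ip{we_j}{e_k}=0$ unless $j\equiv k-1\bmod n$.
\end{proof}

\begin{prop}\label{prop:dihedral}
If $f(t,x,-y)=f(t,x,y)$, then $A$ is real.
\end{prop}

\begin{proof}
Now $\lambda_\ell(-\theta)=\lambda_\ell(\theta)$. The conjugate-linear involution $(Jh)(\theta,\ell)=\overline{h(-\theta,\ell)}$ respects products, fixes $w$ and $z$, and satisfies $\ip{Jg}{Jh}=\overline{\ip gh}$. It therefore preserves $M$ and $zM$, commutes with $P$, and fixes each $P(w^{j-1})$.

Any two functions fixed by $J$ have a real inner product, so the Gram--Schmidt process uses only real coefficients. Thus $J$ fixes all $e_k$ and all $we_j$, and $\ip{we_j}{e_k}\in\R$.
\end{proof}

\begin{example}[$d=n=3$]
Let $f=t^3-\frac a4t(x^2+y^2)+\frac b4(x^3-3xy^2)$ with $a>0$. The $\lambda_\ell(\theta)$ are the roots of $t^3-at-2b\cos3\theta$, and they are all real when $a^3\geq27b^2$. The output is then a real matrix
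\[
A=\begin{pmatrix}0&\alpha&0\\0&0&\beta\\\gamma&0&0\end{pmatrix}
\qquad\text{with}\qquad \alpha^2+\beta^2+\gamma^2=a,\quad\alpha\beta\gamma=b.
\]
The first row of Lemma~\ref{lem:recurrence} reads $w=\alpha e_2+\gamma ze_3$, so $\alpha^2+\gamma^2=\|w\|^2=2a/3$. Hence $\beta^2=a/3$, and $\alpha^2,\gamma^2$ are the two numbers $a/3\pm\sqrt{(a^3-27b^2)/(9a)}$. This includes the case $a^3=27b^2$, where the curve is a union of three lines.
\end{example}

\section{The degenerate case}\label{sec:degenerate}

\begin{thm}\label{thm:main}
Let $n,d\geq1$ and $f\in\HH_d^\Gamma$.
\begin{itemize}
\item[(a)] If $\Gamma=C_n$, then $f=F_A$ for some $A\in\CWS_\C(n,d)$.
\item[(b)] If $\Gamma=D_{2n}$, then $f=F_A$ for some $A\in\CWS_\R(n,d)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\F=\C$ in case (a) and $\F=\R$ in case (b). Scale the irreducible factors of $f$ in $\R[t,x,y]$ to take the value $1$ at $(1,0,0)$. The group $\Gamma$ fixes $f$ and this point, so it permutes these factors and preserves their multiplicities. Write $f=f_1\cdots f_r$, where $f_j$ is the product of the distinct factors of multiplicity at least $j$. Each $f_j$ is square-free and invariant, and it is hyperbolic because it divides $f$.

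Theorem~\ref{thm:squarefree} and Propositions~\ref{prop:cyclic} and~\ref{prop:dihedral} give matrices $A_j\in\CWS_\F(n,\deg f_j)$ with $f_j=F_{A_j}$. Then $A=A_1\oplus\dots\oplus A_r$ satisfies $F_A=f$. The condition defining $\CWS_\F(n,d)$ involves only the difference of the row and column indices, so $A\in\CWS_\F(n,d)$.
\end{proof}

Padding $A$ with $r$ zero rows and columns represents $t^rf$. This answers \cite[Question~8.2]{SV} affirmatively.

\section{Results on the classical and higher rank numerical range}\label{sec:range}

The set $\W(B)$ is compact and, by the Toeplitz--Hausdorff theorem, convex. It is therefore determined by the continuous function
\[
h_B(\theta)=\max\{2\operatorname{Re}(e^{-i\theta}\zeta):\zeta\in\W(B)\}.
\]
This number is the largest eigenvalue of $e^{-i\theta}B+e^{i\theta}B^*$, and by \eqref{eq:FA} it is the largest root of $F_B(t,-2\cos\theta,-2\sin\theta)$. The form $F_B$ may have fewer symmetries than $\W(B)$, so, as in \cite{SV}, we pass to an invariant factor.

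\begin{thm}\label{thm:range}
Let $B\in\C^{d\times d}$ satisfy $\omega\W(B)=\W(B)$. Then $\W(B)=\W(A)$ for some $A\in\CWS_\C(n,d)$. If $\W(B)$ is also closed under conjugation, then $A$ can be chosen real.
\end{thm}

\begin{proof}
Let $(\Gamma,\F)$ be $(C_n,\C)$ for the first claim and $(D_{2n},\R)$ for the second. By hypothesis, the set
\[
K=\{(h_B(\theta),-2\cos\theta,-2\sin\theta):\theta\in\R\}
\]
is $\Gamma$-invariant. So all the forms $F_B\circ\gamma$, $\gamma\in\Gamma$, vanish on $K$. Let $g$ be their greatest common divisor, scaled so that $g(1,0,0)=1$. It is invariant, and it is hyperbolic because it divides $F_B$.

The quotients $(F_B\circ\gamma)/g$ have no common factor, so they have only finitely many common zeros in the projective plane. Thus $g$ vanishes at all but finitely many points of $K$, and by continuity at all of them. Hence $d'=\deg g$ satisfies $1\leq d'\leq d$, and $h_B(\theta)$ is the largest root of $g(t,-2\cos\theta,-2\sin\theta)$. Theorem~\ref{thm:main} gives $A'\in\CWS_\F(n,d')$ with $F_{A'}=g$. Then $h_{A'}=h_B$, so $\W(A')=\W(B)$.

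Let $c\in\W(B)$ be the average of an orbit of $\Gamma$ in $\W(B)$. Then $c\in\F$, and $c=0$ if $n\geq2$. So $A=A'\oplus cI_{d-d'}$ lies in $\CWS_\F(n,d)$, and $\W(A)=\W(B)$ because $c\in\W(A')$.
\end{proof}

The \emph{rank-$k$ numerical range} $\W_k(B)$ is the set of $\zeta\in\C$ such that $QBQ=\zeta Q$ for some orthogonal projection $Q$ of rank $k$. The next statement proves \cite[Conjecture~7.7]{SV}.

\begin{cor}
If $B\in\C^{d\times d}$ and $F_B$ is invariant under $C_n$, then some $A\in\CWS_\C(n,d)$ satisfies $\W_k(A)=\W_k(B)$ for all $1\leq k\leq d$.
\end{cor}

\begin{proof}
Li and Sze \cite{LS} proved that $\zeta\in\W_k(B)$ if and only if, for every $\theta$, the number $2\operatorname{Re}(e^{-i\theta}\zeta)$ is at most the $k$th largest eigenvalue of $e^{-i\theta}B+e^{i\theta}B^*$. By \eqref{eq:FA}, the set $\W_k(B)$ thus depends only on $F_B$. Now apply Theorem~\ref{thm:main} to $F_B$.
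\end{proof}

\section{An open question}\label{sec:questions}

Construction~\ref{con:main} produces a Hermitian pencil. The pencil is real symmetric, as in \cite{HV}, exactly when $A=A^T$, and our argument does not ensure this.

\begin{question}
Can one change the measure on $X$ or the space $M$ so as to obtain an equally short construction of a matrix $A=A^T$ with $f=F_A$?
\end{question}

\end{document}
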